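\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aaa}{\mathbf{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title[Ridge decompositions of almost Gorenstein algebras]{Ridge decompositions of almost Gorenstein algebras and $\eta$-polynomials of simplicial complexes}
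\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuoka and Murai proved that an almost Gorenstein Stanley--Reisner ring of $a$-invariant zero is a ridge sum of indecomposable ones. We extend this decomposition to all reduced standard graded algebras of socle degree $\geq 2$ over an algebraically closed field, and to Stanley--Reisner rings of any $a$-invariant. The proof rests on a new criterion: a standard graded algebra is almost Gorenstein exactly when its fractional canonical ideal is closed under multiplication in low degrees. We also determine the $\eta$-polynomials of almost Gorenstein* simplicial complexes in every dimension and characteristic, which solves a problem and answers two questions of Matsuoka and Murai.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the structure of almost Gorenstein standard graded algebras. Fix an infinite field $K$. Let $R$ be a Cohen--Macaulay (CM) standard graded $K$-algebra of Krull dimension $d\geq 1$, with canonical module $\omega_R$ and Hilbert series $h_R(t)/(1-t)^d$, where $h_R(t)=h_0+h_1t+\cdots+h_st^s$ and $h_s\neq 0$. We call $s$ the {\em socle degree} of $R$; the $a$-invariant of $R$ is $a=s-d$. One calls $R$ {\em almost Gorenstein} if it admits a degree preserving exact sequence
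\begin{equation}\label{seq}
0\longrightarrow R\stackrel{\phi}{\longrightarrow}\omega_R(-a)\longrightarrow C\longrightarrow 0
\end{equation}
in which the multiplicity $e(C)$ equals the minimal number of generators $\mu(C)$.

The notion goes back to Barucci--Fr\"oberg \cite{BF} and Goto--Matsuoka--Phuong \cite{GMP} in dimension one, and the above definition is due to Goto--Takahashi--Taniguchi \cite{GTT}. Matsuoka and Murai \cite{MM} studied it for the Stanley--Reisner ring $K[\Delta]$ of a simplicial complex $\Delta$ of dimension $d-1\geq 1$. They call $\Delta$ {\em almost Gorenstein*} if $K[\Delta]$ is almost Gorenstein and $\widetilde H_{d-1}(\Delta)\neq 0$ (that is, $a=0$), and {\em indecomposable} if moreover $\widetilde H_{d-1}(\Delta)\cong K$. Here and below, homology has coefficients in $K$. A {\em ridge sum} of two $(d-1)$-dimensional complexes is a union in which they meet in a single $(d-2)$-simplex. The main theorem of \cite{MM} states that every almost Gorenstein* complex is an iterated ridge sum of indecomposable ones.

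Two later results are close to this theorem. Higashitani \cite[Theorem 4.7]{Hi} showed, by means of the uniform position principle, that an almost Gorenstein standard graded domain with $s\geq 2$ has $h_s=1$ when $K$ is algebraically closed of characteristic zero. Endo, Goto and Isobe \cite{EGI} showed that a fiber product of two $d$-dimensional CM local rings over a regular local ring of dimension $d-1$ is almost Gorenstein if and only if both factors are. We will see that the theorems of Matsuoka--Murai and of Higashitani are special cases of one statement, which asserts the existence of such a fiber product decomposition.

We begin with a criterion. Let $Q$ be the localization of $R$ at its homogeneous non-zero divisors. Any injection $\phi$ as in \eqref{seq} identifies $\omega_R(-a)$ with a graded $R$-module $W$ such that $R\subset W\subset Q$, with $\phi$ becoming the inclusion. We call $W$ the {\em fractional canonical ideal} given by $\phi$. Its elements can be multiplied in $Q$. For $i\in\ZZ$, put $W^{(i)}=R+\sum_{j\leq i}RW_j$.

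\begin{theorem}\label{main1}
Let $R$ be a CM standard graded $K$-algebra of socle degree $s$ with an injection $\phi:R\to\omega_R(-a)$ of degree $0$, and let $W$ be as above. Then the following are equivalent.
\begin{itemize}
\item[(i)] $R$ is almost Gorenstein.
\item[(ii)] $W:_QW^{(i)}=W^{(s-2-i)}$ for all $i\in\ZZ$.
\item[(iii)] $W_iW_j\subset W_{i+j}$ whenever $i+j\leq s-2$.
\end{itemize}
\end{theorem}

For Stanley--Reisner rings, (iii) becomes a condition on facetwise products of cycles (Corollary \ref{cycles}). It characterizes almost Gorenstein* complexes in all dimensions, while the combinatorial criteria of \cite{MM} cover dimension $\leq 2$.

If $R$ is almost Gorenstein and $s\geq 2$, then (iii) makes $W_0$ a $K$-algebra of dimension $h_s$, and we use its idempotents to decompose $R$. A {\em ridge sum} of $d$-dimensional CM standard graded algebras $R'$ and $R''$ is a fiber product $R'\times_TR''$, where $T$ is a standard graded polynomial ring in $d-1$ variables and $R'\to T\leftarrow R''$ are graded surjections. We call an almost Gorenstein algebra {\em indecomposable} if $h_s=1$. The following is our main result.

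\begin{theorem}\label{main2}
Let $R$ be a reduced CM standard graded $K$-algebra of socle degree $s\geq 2$. Assume that $K$ is algebraically closed in the fraction field of $R/\pp$ for every minimal prime $\pp$ of $R$. Then $R$ is almost Gorenstein if and only if it is an iterated ridge sum of indecomposable almost Gorenstein algebras of socle degree $s$. In this case there are exactly $h_s$ summands, and they are uniquely determined as quotient rings of $R$.
\end{theorem}

The assumption on the minimal primes holds if $K$ is algebraically closed, and it holds for all Stanley--Reisner rings. Neither it nor reducedness can be dropped (Example \ref{sharp}). The restriction $s\geq 2$ is harmless, since a reduced CM algebra with $s\leq 1$ is always almost Gorenstein \cite[Theorem 10.4]{GTT}. The theorem bounds $h_s$ by the number of minimal primes, and so extends Higashitani's theorem to every characteristic. It also removes the hypothesis $a=0$ from the theorem of Matsuoka and Murai.

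\begin{corollary}\label{main3}
Let $\Delta$ be a simplicial complex of dimension $d-1\geq 1$. Then $K[\Delta]$ is almost Gorenstein if and only if one of the following holds.
\begin{itemize}
\item[(i)] $\Delta$ is an iterated ridge sum of $(d-1)$-simplices.
\item[(ii)] For some $s$ with $2\leq s\leq d$, the complex $\Delta$ is an iterated ridge sum of $(d-s)$-fold cones over indecomposable almost Gorenstein* complexes of dimension $s-1$.
\end{itemize}
\end{corollary}

The last part of the paper concerns the Hilbert series of $C$. It equals $\eta_R(t)/(1-t)^{d-1}$, where
\begin{equation}\label{eta}
\eta_R(t)=\sum_{i=0}^{s-1}\eta_it^i=\frac{t^sh_R(t^{-1})-h_R(t)}{1-t}.
\end{equation}
Note that $\eta_i=\eta_{s-1-i}$. We write $\eta_\Delta$ for $\eta_{K[\Delta]}$. Matsuoka and Murai asked for a characterization of the polynomials $\eta_\Delta$ of almost Gorenstein* complexes \cite[Problem 3.10]{MM}. Using Theorem \ref{main1}(ii) and a topological construction, we give the complete answer.

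\begin{theorem}\label{main4}
Let $d\geq 2$ and let $f=\sum_{i=0}^{d-1}\eta_it^i\in\ZZ_{\geq0}[t]$ satisfy $\eta_i=\eta_{d-1-i}$ for all $i$. There is a $(d-1)$-dimensional almost Gorenstein* complex $\Delta$ over $K$ with $\eta_\Delta=f$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $d$ is even.
\item[(ii)] $d=2m+1$ and $\eta_m$ is even.
\item[(iii)] $d=2m+1$, $\eta_m\geq d$ and $\chara K\neq 2$.
\end{itemize}
\end{theorem}

In particular every $t^i+t^{d-1-i}$ occurs, which answers \cite[Question 3.14]{MM} affirmatively. Question 3.13 of \cite{MM} asks whether $\eta_\Delta(1)$ is always even. The answer is yes in characteristic $2$, and no in every other characteristic and every even dimension $\geq 2$.

\section{Fractional canonical ideals}

This section contains the proof of Theorem \ref{main1} and its translation to simplicial complexes. Our reference for canonical modules and graded local duality is \cite[Chapter 3]{BH}.

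Fix $R$ and $\phi$ as in Theorem \ref{main1}, and let $\mm$ be the graded maximal ideal. By \eqref{eta} and the depth lemma, $C$ is zero or CM of dimension $d-1$. Hence a homogeneous non-zero divisor annihilates $C$, and $\phi\otimes Q$ is an isomorphism. As $\omega_R$ is torsion-free, this gives the inclusions $R\subset W\subset Q$ used in the introduction, and $C=W/R$. All colon modules are taken in $Q$. Recall that $W:W=R$.

Choose linear forms $\Theta=\theta_1,\dots,\theta_{d-1}$ such that $C/\Theta C$ has finite length, and let the polynomial ring $P$ in $d-1$ variables act through them. Then $C$ is a graded free $P$-module with $\eta_i$ basis elements of degree $i$. For $i\in\ZZ$, set
$$C^{(i)}=\sum_{j\leq i}PC_j.$$
This is a direct summand of the $P$-module $C$, of rank $\sum_{j\leq i}\eta_j$.

\begin{lemma}\label{filtration}
The algebra $R$ is almost Gorenstein if and only if every $C^{(i)}$ is an $R$-submodule of $C$. In that case $C^{(i)}=W^{(i)}/R$.
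\end{lemma}

\begin{proof}
The numbers $e(C)=\eta_R(1)$ and $\mu(C)=\mu(\omega_R)-1$ do not depend on $\phi$, so the almost Gorenstein property can be tested on the given $\phi$ (cf.\ \cite[Corollary 2.7]{Hi}). Since $e(C)=\dim_KC/\Theta C$, it is equivalent to $\mm C=\Theta C$. As $\mm$ is generated by $R_1$, this means that $R_1C_i\subset P_1C_i$ for all $i$. These inclusions imply $R_1C^{(i)}\subset C^{(i)}$ for all $i$. The converse holds because the degree $i+1$ component of $C^{(i)}$ is $P_1C_i$. The last assertion follows from the definitions.
\end{proof}

The self-duality $C\cong\Ext^1_R(C,W)$ is known; see for instance \cite[\S2]{AKS}. We need to relate it to the multiplication of $Q$.

\begin{lemma}\label{pairing}
There is a perfect $P$-bilinear pairing $\beta:C\times C\to P$ with the following properties.
\begin{itemize}
\item[(i)] If $L$ is a graded $R$-module with $R\subset L\subset W$, then
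$$(W:L)/R=\{c\in C:\beta(c,L/R)=0\}.$$
\item[(ii)] The left and the right orthogonal complements of $C^{(i)}$ are both equal to $C^{(s-2-i)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=L/R$. Applying $\Hom_R(-,W)$ to $0\to R\to L\to N\to0$ gives an exact sequence
$$0\longrightarrow W:L\longrightarrow W\longrightarrow\Ext^1_R(N,W)\longrightarrow\Ext^1_R(L,W),$$
which is natural in $L$. For $L=W$ it yields an isomorphism $C\cong\Ext^1_R(C,W)$. For general $L$ it then shows that $(W:L)/R$ is the kernel of the composition $C\cong\Ext^1_R(C,W)\to\Ext^1_R(N,W)$.

Since $N$ is finite over $P$, local duality over $R$ and over $P$ identifies both $\Ext^1_R(N,\omega_R)$ and $\Hom_P(N,P(1-d))$ with the graded $K$-dual of $H^{d-1}_\mm(N)$. Shifting by $-a=d-s$, we obtain $P$-linear isomorphisms
$$\Ext^1_R(N,W)\cong\Hom_P(N,P(1-s))$$
that are natural in $N$. Let $\beta$ be the pairing defined by $C\cong\Hom_P(C,P(1-s))$. Then (i) holds, and $\beta(C_i,C_j)\subset P_{i+j+1-s}$.

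In particular $\beta(C_i,C_j)=0$ for $i+j\leq s-2$, so each orthogonal complement of $C^{(i)}$ contains $C^{(s-2-i)}$. The complement has rank $\sum_{j>i}\eta_j$, which equals $\sum_{j\leq s-2-i}\eta_j$ by the symmetry of $\eta_R$. Since $C/C^{(s-2-i)}$ is free over $P$, the inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume (i). Then $W^{(i)}/R=C^{(i)}$ for all $i$ by Lemma \ref{filtration}, and Lemma \ref{pairing} gives (ii). The implication (ii) $\Rightarrow$ (iii) is clear.

Assume (iii), and fix $i$. Then $W^{(s-2-i)}\subset W:W^{(i)}$, so Lemma \ref{pairing}(i) gives $\beta(C^{(s-2-i)},W^{(i)}/R)=0$. By Lemma \ref{pairing}(ii) we get $W^{(i)}/R\subset C^{(i)}$. The opposite inclusion always holds. Thus $C^{(i)}$ is an $R$-submodule, and (i) follows from Lemma \ref{filtration}.
\end{proof}

\begin{remark}
For one-dimensional local rings, the almost Gorenstein property was described through powers of a fractional canonical ideal in \cite[\S3]{GMP}. Theorem \ref{main1} may be viewed as a graded counterpart in arbitrary dimension.
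\end{remark}

We now specialize to Stanley--Reisner rings. Let $\Delta$ be a CM simplicial complex on $[n]=\{1,\dots,n\}$ of dimension $d-1\geq1$, and orient its facets. Faces with $d-1$ elements are called {\em ridges}. For $F\subset[n]$, let $Z_F=Z_F(\Delta)$ be the space of chains $u=\sum_\sigma u_\sigma\sigma$, supported on the facets $\sigma\supset F$, whose boundary vanishes on every ridge containing $F$. Thus $Z_F=0$ if $F\notin\Delta$, and for $F\in\Delta$ we have
$$Z_F\cong\widetilde H_{d-1-\#F}(\lk_\Delta(F)),$$
where $\lk_\Delta(F)$ is the link of $F$. We use the following description of the canonical module \cite[Theorem 4]{Gr}.

\begin{lemma}[Gr\"abe]\label{grabe}
One has $\omega_{K[\Delta]}\cong\bigoplus_{\aaa\in\ZZ_{\geq0}^n}Z_{\supp(\aaa)}$ as $\ZZ^n$-graded modules, where $x_l$ acts on a chain by discarding the facets that do not contain $l$.
\end{lemma}

Call a cycle $z\in Z_\emptyset$ {\em full} if $z_\sigma\neq0$ for all facets $\sigma$. By the lemma, the injections $K[\Delta]\to\omega_{K[\Delta]}$ of degree $0$ are the maps $1\mapsto z$ with $z$ full. By \cite[Theorem 1.1]{MM}, such an injection exists if and only if $\Delta$ is {\em uniformly CM}, that is, $\Delta\setminus\{\sigma\}$ is CM of dimension $d-1$ for each facet $\sigma$.

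\begin{corollary}\label{cycles}
Let $\Delta$ be a CM complex of dimension $d-1\geq 1$ with a full cycle $z$. Then $\Delta$ is almost Gorenstein* if and only if
$$\sum_\sigma\frac{u_\sigma v_\sigma}{z_\sigma}\,\sigma\in Z_{F\cup G}$$
for all faces $F,G$ with $\#F+\#G\leq d-2$ and all $u\in Z_F$, $v\in Z_G$.
\end{corollary}

\begin{proof}
Here $s=d$, and $Q$ contains the normalization $\prod_\sigma K[x_i:i\in\sigma]$ of $K[\Delta]$. Send an element $u\in\omega_{K[\Delta]}$ of degree $\aaa$ to $((u_\sigma/z_\sigma)x^\aaa)_\sigma$. This map is $K[\Delta]$-linear and sends $z$ to $1$, so it is the identification of $\omega_{K[\Delta]}$ with $W$. The stated condition is now Theorem \ref{main1}(iii) for $\ZZ^n$-homogeneous elements.
\end{proof}

The ridge sum decomposition of \cite{MM} splits the top homology of $\Delta$ into cycles with disjoint supports. The same splitting holds for links up to half the dimension.

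\begin{corollary}\label{links}
Let $\Delta$ be almost Gorenstein* of dimension $d-1$, and let $F$ be a face with $2\#F\leq d-2$. Then the top homology of $\lk_\Delta(F)$ has a basis of cycles whose supports partition the set of facets of $\lk_\Delta(F)$.
\end{corollary}

\begin{proof}
By Corollary \ref{cycles} with $G=F$, the functions $\sigma\mapsto u_\sigma/z_\sigma$ with $u\in Z_F$ form a unital algebra of $K$-valued functions on the facets containing $F$. Such an algebra is spanned by the characteristic functions of the blocks of a partition.
\end{proof}

\section{Ridge sums of almost Gorenstein algebras}

In this section we prove Theorem \ref{main2} and Corollary \ref{main3}.

\subsection{Ridge sums}
Let $R=R'\times_TR''$ be a ridge sum. The kernels of the maps to $T$ are generated by linear forms, so $R$ is standard graded. The exact sequence
\begin{equation}\label{MV}
0\longrightarrow R\longrightarrow R'\times R''\longrightarrow T\longrightarrow0
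\end{equation}
shows that $R$ is CM of dimension $d$ and that
\begin{equation}\label{hsum}
h_R(t)=h_{R'}(t)+h_{R''}(t)-1+t.
\end{equation}
We mark the objects attached to $R'$ and $R''$ by primes. Since $T$ is annihilated by a homogeneous non-zero divisor of $R$, we have $Q=Q'\times Q''$. The next lemma extends \cite[Lemma 3.5(vi)]{MM} and is a graded analogue of the theorem of \cite{EGI}.

\begin{lemma}\label{glue}
Suppose that the ridge sum $R$ has socle degree $s\geq2$. Then $R$ is almost Gorenstein if and only if $R'$ and $R''$ are almost Gorenstein of socle degree $s$. In this case every injection $\phi$ for $R$ induces injections for $R'$ and $R''$ such that $W_0=W_0'\times W_0''$.
\end{lemma}

\begin{proof}
Dualizing \eqref{MV} into $\omega_R(-a)$, we get an exact sequence
$$0\longrightarrow\omega_{R'}(-a)\oplus\omega_{R''}(-a)\longrightarrow\omega_R(-a)\longrightarrow T(1-s).$$
The first map is therefore bijective in degrees $\leq s-2$, and in particular in degrees $\leq0$. An element $(w',w'')$ of degree $0$ has zero annihilator in $R$ if and only if it has zero annihilator after tensoring with $Q=Q'\times Q''$, that is, if and only if $w'$ and $w''$ have zero annihilators in $R'$ and $R''$. Hence $R$ admits an injection as in \eqref{seq} if and only if $R'$ and $R''$ have $a$-invariant $a$ and admit such injections. For corresponding injections, $W_j=W'_j\times W''_j$ in $Q$ for all $j\leq s-2$. Now apply Theorem \ref{main1}(iii).
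\end{proof}

\subsection{Proof of the main result}
An idempotent of $W_0$ presents $R$ as a fiber product. The point is to find one for which the base of the fiber product is a polynomial ring.

\begin{lemma}\label{split}
Let $R$ be almost Gorenstein with $s\geq2$, and suppose that the algebra $W_0$ is isomorphic to $K^r$ with $r\geq2$. Then there is a primitive idempotent $\varepsilon\in W_0$ such that $R$ is a ridge sum of $R\varepsilon$ and $R(1-\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_r$ be the primitive idempotents of $W_0$, and let $I_j$ be the annihilator of $\varepsilon_j$ in $R$. For $J\subset[r]$, put $\varepsilon_J=\sum_{j\in J}\varepsilon_j$. Its annihilator is $I_J=\bigcap_{j\in J}I_j$. For disjoint $J$ and $J'$ we have
\begin{equation}\label{quot}
(R\varepsilon_J\oplus R\varepsilon_{J'})/R\varepsilon_{J\cup J'}\cong R/(I_J+I_{J'}).
\end{equation}

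Let $\emptyset\neq J\subsetneq[r]$ and $J'=[r]\setminus J$. Then the left-hand side of \eqref{quot} is the submodule of $C$ generated by the class of $\varepsilon_J$. It is non-zero since $R_0=K$, so it has dimension $d-1$. Since $I_J+I_{J'}$ and $\bigcap_{j\in J'}(I_J+I_j)$ have the same radical, $R/(I_J+I_j)$ has dimension $d-1$ for some $j\notin J$. We may therefore renumber the idempotents so that
$$T_j=R/(I_{[j-1]}+I_j)$$
has dimension $d-1$ for $j=2,\dots,r$.

Put $B_j=R\varepsilon_{[j]}\oplus R\varepsilon_{j+1}\oplus\cdots\oplus R\varepsilon_r$. Then
$$R=B_r\subset B_{r-1}\subset\cdots\subset B_1=W^{(0)},$$
and $B_{j-1}/B_j\cong T_j$ by \eqref{quot}. By Lemma \ref{filtration}, $B_1/R=C^{(0)}$ is a free $P$-module of rank $\eta_0=r-1$. Each of the $r-1$ modules $T_j$ has positive rank over $P$, so each has rank one.

Let $c\in C_0$ be the class of $\varepsilon=\varepsilon_r$. Then $Rc\cong T_r$ has rank one. Its submodule $Pc$ is a free direct summand of $C$, because $c$ is a non-zero element of lowest degree. Hence $Rc=Pc$, and the ring homomorphism $P\to T_r$ is an isomorphism. Moreover $W/B_{r-1}=C/Pc$ is free over $P$. By the depth lemma, $B_{r-1}=R(1-\varepsilon)\oplus R\varepsilon$ is a maximal CM module, so both of these rings are CM of dimension $d$. Finally $I_{[r-1]}\cap I_r=0$, so $R$ is their fiber product over $T_r$.
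\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The `if' part follows from \eqref{hsum} and Lemma \ref{glue} by induction on the number of summands.

Suppose that $R$ is almost Gorenstein. We use induction on $h_s$, the case $h_s=1$ being trivial. By Theorem \ref{main1}, $W_0$ is a $K$-subalgebra of $Q$ of dimension $h_s$. As $R$ is reduced, $Q$ embeds in the product of the fraction fields of the rings $R/\pp$, with $\pp$ minimal. The image of $W_0$ in each factor is algebraic over $K$, and hence equals $K$. So $W_0$ is a subalgebra of a finite product of copies of $K$, and $W_0\cong K^{h_s}$.

By Lemmas \ref{split} and \ref{glue}, $R$ is a ridge sum of almost Gorenstein algebras $R\varepsilon$ and $R(1-\varepsilon)$ of socle degree $s$. These are reduced since they lie in $Q$. They are $d$-dimensional CM quotients of $R$, so their minimal primes come from minimal primes of $R$. By \eqref{hsum}, the leading coefficients of their $h$-polynomials add up to $h_s$. The induction hypothesis thus applies to both.

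For the last assertion, fix $\phi$ and take any decomposition as in the theorem. Repeated use of Lemma \ref{glue} shows that the identity elements of the summands form a basis of $W_0$ consisting of orthogonal idempotents. So the summands are the $h_s$ rings $R\varepsilon$, where $\varepsilon$ runs over the primitive idempotents of $W_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Adjoining a variable to $R$ tensors $\omega_R(-a)$ and $C$ with $K[x]$. It changes neither $h_R$ nor the degree $0$ component of $\omega_R(-a)$, and so it does not affect the almost Gorenstein property. Thus (ii) is sufficient by Lemma \ref{glue}. In case (i), $K[\Delta]$ is reduced and CM with $s\leq1$ by \eqref{hsum}, so it is almost Gorenstein by \cite[Theorem 10.4]{GTT}.

Conversely, let $K[\Delta]$ be almost Gorenstein, and let $n$ be the number of vertices. If $s\leq1$, then $\Delta$ has $1+h_1=1+n-d$ facets. CM complexes are strongly connected, so we can order the facets so that each one after the first shares a ridge with an earlier one. Each of these facets adds at most one new vertex, and by counting it adds exactly one. This gives (i).

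Let $s\geq2$. The rings in the proof of Theorem \ref{main2} are quotients of $K[\Delta]$ by intersections of minimal primes, so they are Stanley--Reisner rings of subcomplexes generated by facets. For two such subcomplexes $\Gamma$ and $\Sigma$, the base of the fiber product is $K[\Gamma\cap\Sigma]$, which is a polynomial ring in $d-1$ variables only if $\Gamma\cap\Sigma$ is a $(d-2)$-simplex. It therefore remains to treat the case $h_s=1$. By Lemma \ref{grabe}, the lowest component of $\omega_{K[\Delta]}$ is then a single space $Z_F$ with $\#F=d-s$. If a facet $\sigma$ did not contain $F$, then $\prod_{i\in\sigma}x_i$ would annihilate this component, contradicting the injectivity of $\phi$. So $\Delta$ is the $(d-s)$-fold cone over $\lk_\Delta(F)$. This link has dimension $s-1$, and its Stanley--Reisner ring is almost Gorenstein of socle degree $s$ with $h_s=1$. Hence it is indecomposable almost Gorenstein*.
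\end{proof}

\section{$\eta$-polynomials of almost Gorenstein* complexes}

We turn to Theorem \ref{main4}. Let $\Delta$ be a CM complex of dimension $d-1\geq 1$ with a full cycle $z$. Write $C_\Delta$ for the cokernel of the injection $1\mapsto z$, and put $b(F)=\dim_KZ_F$. By Lemma \ref{grabe}, $C_\Delta$ is $\ZZ^n$-graded, and its component of degree $\aaa\in\ZZ^n_{\geq0}$ has dimension $b(F)-1$ if $F=\supp(\aaa)$ is a face, and is zero otherwise. Thus
\begin{equation}\label{hilb}
\frac{\eta_\Delta(t)}{(1-t)^{d-1}}=\sum_{F\in\Delta}(b(F)-1)\Big(\frac t{1-t}\Big)^{\#F}.
\end{equation}
If $\deg G$ denotes the number of facets containing a ridge $G$, then $b(G)=\deg G-1$. Hence
\begin{equation}\label{mult}
e(C_\Delta)=\eta_\Delta(1)=\sum_{G\text{ ridge}}(\deg G-2).
\end{equation}
Also, if $\Delta$ is a ridge sum of almost Gorenstein* complexes $\Gamma$ and $\Sigma$, then \eqref{eta} and \eqref{hsum} give
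\begin{equation}\label{etasum}
\eta_\Delta(t)=\eta_\Gamma(t)+\eta_\Sigma(t)+1+t^{d-1}.
\end{equation}

\subsection{The middle coefficient}
The necessity part of Theorem \ref{main4} is the following statement.

\begin{proposition}\label{necessary}
Let $d=2m+1\geq3$, and let $\Delta$ be almost Gorenstein* of dimension $d-1$. If the coefficient $\eta_m$ of $\eta_\Delta$ is odd, then $\chara K\neq2$ and $\eta_m\geq d$.
\end{proposition}

\begin{proof}
Suppose that $\chara K=2$. By Theorem \ref{main2} and \eqref{etasum}, we may assume that $\Delta$ is indecomposable. Homology commutes with field extensions, so $Z_\emptyset$ is spanned by a cycle with coefficients in $\ZZ/2\ZZ$. This cycle is full, so it is the sum of all facets, and every ridge has even degree. By symmetry and \eqref{mult}, $\eta_m\equiv\eta_\Delta(1)\equiv0\pmod2$, a contradiction.

For the inequality, let $R=K[\Delta]$ and consider the $\ZZ^n$-graded $R$-module
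$$M=W^{(m)}/W^{(m-1)}.$$
By Lemma \ref{filtration}, $M$ is free of rank $\eta_m$ over $P$, so it is CM of dimension $d-1$ and multiplicity $\eta_m$. The module $W/W^{(m)}$ is also free over $P$, so $W^{(m)}$ is maximal CM. Hence Theorem \ref{main1}(ii), with $s=2m+1$, gives isomorphisms of $\ZZ^n$-graded modules
\begin{equation}\label{selfdual}
\Ext^1_R(M,\omega_R)\cong(W:W^{(m-1)})/(W:W^{(m)})=M.
\end{equation}

For $i\geq0$ and $\aaa\in\ZZ^n_{\geq0}$, the component of $W^{(i)}$ of degree $\aaa$ is the sum of the images of the maps $Z_F\to Z_{\supp(\aaa)}$ with $F\subset\supp(\aaa)$ and $\#F\leq i$. So $\dim_KM_\aaa$ depends only on $\supp(\aaa)$. Denoting it by $\nu(\supp(\aaa))$, we can write the multigraded Hilbert series as
$$H_M(t_1,\dots,t_n)=\sum_F\nu(F)\prod_{i\in F}y_i,\qquad y_i=\frac{t_i}{1-t_i}.$$
Here $\nu(F)=0$ for $\#F\geq d$, and $\sum_{\#G=d-1}\nu(G)=\eta_m$. The left-hand side of \eqref{selfdual} is the canonical module of $M$, whose Hilbert series is $(-1)^{d-1}H_M(t_1^{-1},\dots,t_n^{-1})$; see \cite[I \S12]{St}. Inverting $t_i$ replaces $y_i$ by $-(1+y_i)$. Comparing the coefficients of $\prod_{i\in E}y_i$ for a set $E$ with $\#E=d-2$, we find
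$$\nu(E)=-\nu(E)+\sum_{G\supset E,\ \#G=d-1}\nu(G).$$

Let $\mathcal O$ be the set of ridges $G$ for which $\nu(G)$ is odd. The last equation says that each $(d-2)$-element set lies in an even number of members of $\mathcal O$. Since $\eta_m$ is odd, there is some $G\in\mathcal O$. Each of the $d-1$ subsets of $G$ with $d-2$ elements lies in another member of $\mathcal O$, and these members are distinct. Therefore $\eta_m\geq\#\mathcal O\geq d$.
\end{proof}

\subsection{Constructions}
We write $\langle F\rangle$ for the simplex on a finite set $F$ and $\partial F$ for its boundary complex. First we show that $\eta$-polynomials can be added by taking connected sums.

\begin{lemma}\label{connected}
Let $\Gamma$ and $\Sigma$ be indecomposable almost Gorenstein* complexes of dimension $d-1$ with $\Gamma\cap\Sigma=\langle F\rangle$ for a common facet $F$. Then $\Delta=(\Gamma\cup\Sigma)\setminus\{F\}$ is indecomposable almost Gorenstein*, and $\eta_\Delta=\eta_\Gamma+\eta_\Sigma$.
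\end{lemma}

\begin{proof}
Since $\Gamma$ and $\Sigma$ are uniformly CM, $\Gamma\setminus\{F\}$ and $\Sigma\setminus\{F\}$ are CM of dimension $d-1$. They meet in $\partial F$, which is CM of dimension $d-2$. So their union $\Delta$ is CM by the depth lemma.

We claim that, for $G\in\Delta$, every $w\in Z_G(\Delta)$ can be written uniquely as $w=u-v$ with $u\in Z_G(\Gamma)$, $v\in Z_G(\Sigma)$ and $u_F=v_F$. This is clear if $G\not\subset F$. If $G\subsetneq F$, write $w=w'-w''$ with $w'$ supported on $\Gamma\setminus\{F\}$ and $w''$ on $\Sigma\setminus\{F\}$. Regarded as chains in the link of $G$, these have the same boundary. It is a top-dimensional reduced cycle of $\partial(F\setminus G)$, and hence a multiple of the non-zero boundary of $F\setminus G$. So there is a unique $\lambda\in K$ with $w'+\lambda F\in Z_G(\Gamma)$ and $w''+\lambda F\in Z_G(\Sigma)$, proving the claim.

Choose full cycles $z'$ of $\Gamma$ and $z''$ of $\Sigma$ with $z'_F=z''_F$. By the claim, $Z_\emptyset(\Delta)$ is spanned by the full cycle $z=z'-z''$. Send $w=u-v$ to the pair of the classes of $u$ and $v$. Since $C_\Gamma$ and $C_\Sigma$ vanish in degrees with support $F$, Lemma \ref{grabe} shows that this defines a homomorphism
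$$\omega_{K[\Delta]}\longrightarrow C_\Gamma\oplus C_\Sigma$$
over the polynomial ring on all vertices. It is surjective, because for $G\subsetneq F$ we can achieve $u_F=v_F$ by adding to $v$ a multiple of the restriction of $z''$. In each degree, its kernel is spanned by the restriction of $z$. Thus $C_\Delta\cong C_\Gamma\oplus C_\Sigma$, and the lemma follows.
\end{proof}

The building blocks will be obtained by attaching a ball to a simplex. Let $d\geq3$, and let $U$ be a set with $d-1$ or $d$ elements. By a {\em folding} we mean a continuous map $\pi:X\to|\langle U\rangle|$, where $X$ is a $(d-2)$-sphere with a finite regular cell decomposition, such that $\pi$ maps each closed cell homeomorphically onto a face. Each closed cell is thereby identified with a simplex, its subcells being the faces. For a cell $\tau$, we also write $\pi(\tau)$ for the vertex set of its image. Let $c(F)$ be the number of cells $\tau$ with $\pi(\tau)=F$, and put $c(\emptyset)=1$.

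Define a simplicial complex $\Delta_\pi$ as follows. Its vertices are the elements of $U$, the cells of $X$, and one more vertex $o$. Its faces are
\begin{enumerate}
\item[(a)] the subsets of $U$;
\item[(b)] the sets $F\cup\{\tau_1,\dots,\tau_r\}$, where $\tau_1<\cdots<\tau_r$ is a non-empty chain of cells and $F\subset\pi(\tau_1)$;
\item[(c)] the sets $\{o,\tau_1,\dots,\tau_r\}$, where $\tau_1<\cdots<\tau_r$ is a possibly empty chain of cells.
\end{enumerate}
The faces (a) and (b) form the usual simplicial mapping cylinder of $\pi$. Indeed, they come from the triangulation of each prism $\tau\times[0,1]$ that leaves the bottom undivided and subdivides the top barycentrically. The faces (c) cone off the top. So $|\Delta_\pi|$ is the mapping cone of $\pi$, that is, the simplex $|\langle U\rangle|$ with a $(d-1)$-ball $D$ attached along $\pi$.

\begin{lemma}\label{folding}
The complex $\Delta_\pi$ is CM of dimension $d-1$ and has the following properties.
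\begin{itemize}
\item[(i)] $b(F)=c(F)$ for $F\subsetneq U$, and $b(F)=1$ for all faces $F\not\subset U$. If $\#U=d-1$, then $b(U)=c(U)-1$.
\item[(ii)] $\Delta_\pi$ has a full cycle if $\#U=d-1$, or if $\#U=d$ and the degree of $\pi:X\to|\partial U|$ is non-zero in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
By Reisner's criterion \cite[Corollary 5.3.9]{BH}, $\Delta_\pi$ is CM if the reduced homology of the link of each face $F$ is concentrated in degree $d-1-\#F$. We verify this together with (i).

Collapsing the contractible subcomplex $\langle U\rangle$ shows that $\Delta_\pi$ has the homology of a $(d-1)$-sphere. This settles $F=\emptyset$. If $F\not\subset U$, then the interior points of $F$ lie in the interior of $D$, so its link has the homology of a $(d-1-\#F)$-sphere. The link of $U$ is $\{\emptyset\}$ if $\#U=d$, and consists of $c(U)$ points if $\#U=d-1$.

Let $\emptyset\neq F\subsetneq U$. A face of type (b) containing $F$ determines a unique cell $\rho\leq\tau_1$ with $\pi(\rho)=F$. So the link of $F$ is a union of complexes $L_\rho$, one for each such $\rho$, any two of which meet in $\langle U\setminus F\rangle$. Let $X_\rho$ be the link of $\rho$ in $X$; its cells correspond to the cells $\tau>\rho$. Then $L_\rho$ arises by the rules (a)--(c) from $X_\rho$ and the map $\tau\mapsto\pi(\tau)\setminus F$, with $\rho$ in the role of $o$. Collapsing $\langle U\setminus F\rangle$ therefore turns the link of $F$ into the wedge of the suspensions of the $c(F)$ spaces $X_\rho$. Since $X$ is a manifold, each $X_\rho$ has the homology of a $(d-2-\#F)$-sphere. This proves (i) and the CM property.

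A generator of $H_{d-1}(\Delta_\pi)\cong H_{d-1}(D,\partial D)$ is the sum of the coherently oriented facets of $D$, together with the term $\pm(\deg\pi)U$ when $\#U=d$. This proves (ii).
\end{proof}

\begin{proposition}\label{even}
For $1\leq i\leq d-2$, there is an indecomposable almost Gorenstein* complex $\Delta$ of dimension $d-1$ with $\eta_\Delta(t)=t^i+t^{d-1-i}$.
\end{proposition}

\begin{proof}
Let $U$ be the disjoint union of sets $A$ and $B$ with $\#A=i$ and $\#B=d-1-i$. Let $X_A$ be the $(i-1)$-sphere made of two copies of $|\langle A\rangle|$ glued along their boundaries, with its natural map onto $|\langle A\rangle|$. Define $X_B$ likewise. The join of the two maps is a folding $\pi:X_A*X_B\to|\langle U\rangle|$. It satisfies $c(F)=2^{k(F)}$, where $k(F)$ counts how many of the two sets $A,B$ lie in $F$.

By Lemma \ref{folding}, $\Delta=\Delta_\pi$ is CM with a full cycle, $b(F)-1=k(F)$ for all $F\subset U$, and $b(F)=1$ for all other faces. In particular $b(\emptyset)=1$, and \eqref{hilb} gives $\eta_\Delta(t)=t^i+t^{d-1-i}$. The characteristic vectors of $A$ and $B$ are both minimal among the degrees in which $C_\Delta$ is non-zero. Hence $2\leq\mu(C_\Delta)\leq e(C_\Delta)=2$.
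\end{proof}

To obtain an odd middle coefficient, we use a double cover of the boundary of a simplex, branched along the boundary of a cyclic polytope.

\begin{proposition}\label{odd}
Let $d=2m+1\geq3$ and $\chara K\neq2$. There is an indecomposable almost Gorenstein* complex $\Delta$ of dimension $d-1$ with $\eta_\Delta(t)=dt^m$.
\end{proposition}

\begin{proof}
Let $U=[d]$. Let $p_1,\dots,p_d\in\RR^{d-3}$ be the vertices of a cyclic polytope, translated so that $\sum_ip_i=0$, and let $N\subset\partial U$ be its boundary complex. (For $d=3$, take $p_i=0$ and $N=\{\emptyset\}$.) This polytope is simplicial and $(m-1)$-neighborly \cite[Chapter 0]{Zi}, so $N$ contains all subsets of $U$ with fewer than $m$ elements.

The rows of the matrix with columns $p_i$ are linearly independent vectors of $\RR^d$ with coordinate sum zero. Completing them to a basis of the space of such vectors, we obtain points
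$$v_i=(p_i,q_i)\in V=\RR^{d-3}\times\CC$$
whose only linear relation, up to a scalar, is $\sum_iv_i=0$. The cones spanned by the proper subsets of $\{v_1,\dots,v_d\}$ form a complete fan, and we identify $|\partial U|$ with the sphere of rays in $V$. The cones belonging to $N$ project isomorphically onto the cones of the complete fan in $\RR^{d-3}$ over the faces of the polytope. Their union is thus the graph of a continuous, positively homogeneous function $\psi:\RR^{d-3}\to\CC$.

Let $X$ be another copy of the sphere of rays. Let $\pi:X\to|\partial U|$ be induced by
$$(y,w)\longmapsto\big(y,\ \psi(y)+w^2/|w|\big),$$
where $w^2/|w|$ is read as $0$ for $w=0$. This is an iterated suspension of the squaring map of the circle, followed by a homeomorphism. So $\pi$ has degree $\pm2$, it is one-to-one over $|N|$, and it is a two-sheeted covering over the complement of $|N|$.

We check that $\pi$ is a folding. Let $F$ be a non-empty face of $\partial U$. If $F\in N$, then $\pi$ has a unique continuous section over $|\langle F\rangle|$. If $F\notin N$, then $|\langle F\rangle|\setminus|N|$ consists of the points whose support is not in $N$. This set is convex, so $\pi$ has exactly two continuous sections over it. Each extends continuously to $|\langle F\rangle|$, because $X$ is compact and the fibers over $|N|$ are single points. The restriction of a section to a smaller face is again a section, and the images of the open faces under all sections partition $X$. Hence the images of the sections are the closed cells of a regular cell decomposition for which $\pi$ is a folding. We have $c(F)=1$ for $F\in N$ and $c(F)=2$ for $F\in\partial U\setminus N$.

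By Lemma \ref{folding}, $\Delta=\Delta_\pi$ is CM with a full cycle, and $b(F)=1$ whenever $\#F<m$. By \eqref{hilb}, $\eta_j=0$ for $j<m$, and by symmetry also for $j>m$. The $d$ ridges contained in $U$ are not in $N$, so they have $b=2$, while all other ridges have $b=1$. Thus $\eta_\Delta(t)=dt^m$ by \eqref{mult}. The lowest component of $C_\Delta$ then has dimension $d$, so $\mu(C_\Delta)=e(C_\Delta)=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Necessity is Proposition \ref{necessary}. Conversely, if one of (i)--(iii) holds, then $g=f-\eta_0(1+t^{d-1})$ is a sum of polynomials occurring in Propositions \ref{even} and \ref{odd}, the latter being needed only when $d=2m+1$ and $\eta_m$ is odd. By Lemma \ref{connected}, $g=\eta_\Gamma$ for some almost Gorenstein* complex $\Gamma$ of dimension $d-1$. (If $g=0$, take the boundary of a $d$-simplex.) Now form $\eta_0$ successive ridge sums with boundaries of $d$-simplices. The result is almost Gorenstein* by Lemma \ref{glue}, and its $\eta$-polynomial is $f$ by \eqref{etasum}.
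\end{proof}

\subsection{Questions and examples}
We end with two examples showing the limits of our results, and with one question.

\begin{example}
Let $\chara K\neq2$, and let $\Delta$ be the complex with facets
$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246,\ 124.$$
The first ten triangulate the real projective plane, and the last one fills a non-contractible loop. So $\Delta$ is CM and $\widetilde H_2(\Delta)$ is spanned by a full cycle, whose coefficients are $\pm2$ on $124$ and $\pm1$ elsewhere. By \cite[Proposition 3.9]{MM}, or by Corollary \ref{cycles}, $\Delta$ is almost Gorenstein*. Its $h$-vector is $(1,3,6,1)$, so $\eta_\Delta(t)=3t$. The link of the vertex $1$ is a pentagon with a chord, so Corollary \ref{links} can fail when $2\#F=d-1$. This complex is a Hamiltonian $2$-cycle in the sense of Mathew, Newman, Rabinovich and Rajendraprasad \cite{MNRR}, who found a similar contrast between $\ZZ/2\ZZ$ and $\QQ$ for the existence of such cycles.
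\end{example}

\begin{example}\label{sharp}
Let $A$ be a local $K$-algebra with $\dim_KA=2$, let $B=A[x,y]/(x^3-2y^3)$, and let $R=K\oplus B_{\geq1}$. Then $R$ is a CM standard graded algebra with $d=1$ and $h_R(t)=1+3t+2t^2$. Since $\omega_B\cong B(1)$, dualizing $0\to R\to B\to K\to0$ gives
$$0\longrightarrow B\longrightarrow\omega_R(-1)\longrightarrow K(-1)\longrightarrow0.$$
For the resulting injection of $R$ we have $W_0=A$, so $R$ is almost Gorenstein by Theorem \ref{main1}. As $A$ has no non-trivial idempotents, $R$ is not a ridge sum by Lemma \ref{glue}. The choice $A=K[u]/(u^2)$ with $K$ algebraically closed shows that Theorem \ref{main2} needs reducedness. The choice $K=\QQ$, $A=\QQ(\sqrt{-1})$ gives a domain, and shows that the assumption on the minimal primes is needed too.
\end{example}

Over an algebraically closed field, Theorem \ref{main2} says that an almost Gorenstein domain with $s\geq2$ has $\eta_0=0$. The proof of Proposition \ref{necessary} depends on the fine grading of Stanley--Reisner rings, and the analogue of Theorem \ref{main4} for domains is not settled here.

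\begin{question}
Let $K$ be algebraically closed and $s\geq3$. Which symmetric polynomials $\eta_1t+\cdots+\eta_{s-2}t^{s-2}\in\ZZ_{\geq0}[t]$ are of the form $\eta_R$ for an almost Gorenstein standard graded domain $R$ of socle degree $s$?
\end{question}

\end{document}
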